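# Rough Donsker and Strassen theorems under the sharp classical conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the four standard projective criteria for Donsker's theorem (Dedecker–Rio, Gordin, Maxwell–Woodroofe and Hannan) already imply convergence in the $p$-variation rough path topology to Brownian motion with an area anomaly. No additional moments or decay of dependence are needed, and the increments may take values in a Hilbert space. Under the first three criteria the convergence is also quenched, and Strassen's law holds in the same topology. This answers the question of Lopusanschi and Simon on strongly mixing sequences, under the optimal mixing condition, and two questions of Galton and Melbourne. The main tool is a rough Burkholder–Davis–Gundy inequality for sums that need not be martingales, or even adapted.

## 1. Introduction

Donsker's theorem for a walk $S_n=X_1+\dots+X_n$ does not determine the limits of differential equations driven by the walk. For that one needs convergence of the walk and its iterated sums in a rough path topology. Lopusanschi and Simon [LS] proved such convergence for hidden Markov walks with moments of all orders. The Lévy area of their limit has a deterministic drift, the *area anomaly*. They asked for an extension to $\alpha$-mixing processes.

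### Previous results

- Orenshtein [O] treats regenerative walks whose cycles satisfy $\mathbb E[\text{duration}\times\text{diameter}^2]<\infty$.
- Deuschel, Orenshtein and Perkowski [DOP] treat Markov additive functionals under Kipnis–Varadhan conditions. See [BBOS] for random conductances.
- For dynamical systems, the method of Kelly and Melbourne [KM], as optimized in [KKM, CFKMZ], needs diffusive moment bounds of some order strictly above two.
- Friz and Kifer [FK] and Kifer [K] obtain almost sure approximations with rates, under stronger mixing and moment assumptions than ours.
- Galton and Melbourne [GM] prove convergence of iterated sums, without $p$-variation tightness, for bounded adapted observables under Gordin's $L^1$ criterion. They ask for the unbounded $L^a$–$L^b$ version (§2). They also ask for the non-adapted $L^1$ version, which "seems currently out of reach" (§3).

We show that the hypotheses of the classical Donsker theorem suffice.

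### Setting

Let $\theta$ be an invertible ergodic measure-preserving map of a standard probability space. Let $\mathcal F_k=\theta^{-k}\mathcal F_0$ be an increasing filtration. Write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$ and $f_k=f\circ\theta^k$. A *martingale difference* is an integrable $\mathcal F_0$-measurable $D$ with $\mathbb E_{-1}D=0$.

Let $H$ be a separable real Hilbert space, and give $H\otimes H$ the Hilbert tensor norm. For centred $X\in L^2(H)$, consider the following conditions.

**(DR)** $X$ is $\mathcal F_0$-measurable and $\sup_n\mathbb E\big[|X|\,|\mathbb E_0S_n|\big]<\infty$.

**(G)** For some $a\in[2,\infty]$ with conjugate exponent $b$, we have $X\in L^a$ and $X=D+g_{-1}-g_0$, where $D$ is a martingale difference and $g\in L^b$.

**(MW)** $\sum_{j\ge0}2^{-j/2}\big(\|\mathbb E_0S_{2^j}\|_2+\|S_{2^j}-\mathbb E_{2^j}S_{2^j}\|_2\big)<\infty$.

**(H)** $X=\sum_{j\in\mathbb Z}\pi^j$ and $\sum_j\|\pi^j\|_2<\infty$, where $\pi^j=\mathbb E_jX-\mathbb E_{j-1}X$.

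They go back to [DR], [Go], [MW, PU, V] and [Ha]. Our (DR) is weaker than the condition of [DR], which requires $X\,\mathbb E_0S_n$ to converge in $L^1$.

For a two-parameter function $\Xi$, put $V^r\Xi=\sup\big(\sum_i|\Xi_{t_{i-1},t_i}|^r\big)^{1/r}$, where the supremum is over partitions. For a path $a$ we apply this to the increments $a_{s,t}=a_t-a_s$.

A *rough path* is a continuous pair $\mathbf Z=(Z,\mathbb Z)$, where $Z$ is an $H$-valued path, such that
$$\mathbb Z_{s,u}=\mathbb Z_{s,t}+\mathbb Z_{t,u}+Z_{s,t}\otimes Z_{t,u},\qquad \operatorname{Sym}\mathbb Z_{s,t}=\tfrac12Z_{s,t}^{\otimes2}.$$
The first identity is Chen's relation. Let $\|\mathbf Z\|_{p,I}$ be the $p$-variation on $I$ of $\max\big(|Z_{s,t}|,\sqrt{2|\mathbb Z_{s,t}|}\big)$. By Chen's relation it is subadditive over adjacent intervals.

Let $\mathscr C$ be the set of rough paths on $[0,1]$ with $Z_0=0$ and finite $p$-variation for all $p>2$. We use the metrics
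$$d_p(\mathbf Z,\mathbf Z')=V^p(Z-Z')+V^{p/2}(\mathbb Z-\mathbb Z').$$

An *embedding* of the walk is a random rough path on $[0,\infty)$ such that
$$Z_k=S_k,\qquad \mathbf Z_{s+1,t+1}=\mathbf Z_{s,t}\circ\theta,\qquad \mathbb E\|\mathbf Z\|_{p,[0,1]}^2<\infty\quad\text{for all }p>2.$$
The basic example is the polygonal path with its iterated integrals. For $\lambda>0$, set
$$\mathbf Z^{n,\lambda}_{s,t}=(\lambda^{-1}Z_{ns,nt},\ \lambda^{-2}\mathbb Z_{ns,nt}),\qquad a_n=\sqrt{2n\log\log n}.$$

### Main result

**Theorem 1.** Let $X$ be a finite sum of observables, each satisfying one of (DR), (G), (MW). More generally, let $X$ belong to the space $\mathcal D$ of Section 3. Let $\mathbf Z$ be any embedding and let $2<p<3$.

**(a)** We have $n^{-1}\mathbb E\,\mathbb Z_{0,n}\to\frac12\Sigma+\Gamma$, where $\Sigma$ is a trace-class covariance and $\Gamma$ is antisymmetric.

**(b)** The paths $\mathbf Z^{n,\sqrt n}$ converge in law in $(\mathscr C,d_p)$ to $(B,\mathbb B)$. Here $B$ is Brownian motion with covariance $\Sigma$ and, with an Itô integral,
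$$\mathbb B_{s,t}=\int_s^tB_{s,u}\otimes dB_u+(t-s)\big(\tfrac12\Sigma+\Gamma\big).$$
The convergence holds under $\mathbb P$, and also under $\mathbb P(\,\cdot\mid\mathcal F_0)(\omega)$ for almost every $\omega$.

**(c)** Almost surely, $(\mathbf Z^{n,a_n})_{n\ge3}$ is relatively compact in $(\mathscr C,d_p)$. Its limit points are exactly the lifts $(h,\int h\otimes dh)$ of the paths in
$$\mathcal K=\Big\{\int_0^\cdot\Sigma^{1/2}v_s\,ds:\ \int_0^1|v_s|^2ds\le1\Big\}.$$

Under (H), statement (a) and the convergence under $\mathbb P$ in (b) hold.

For the polygonal embedding, (a) gives
$$\Gamma=\lim_n\sum_{k=1}^n(1-k/n)\operatorname{Anti}\mathbb E[X_0\otimes X_k].$$

When $H=\mathbb R^d$, each coordinate may satisfy a different one of (DR), (G), (MW), for a common filtration. No separate hypothesis on cross-correlations is needed.

To my knowledge, the theorem is new even for the path alone under (DR) and on $\mathcal D$. Earlier quenched results include [DMP], under $\sum_k\|X_0\mathbb E_0X_k\|_1<\infty$, and [CM], under adapted (MW). Earlier laws of the iterated logarithm include [R, C2]. We obtain no rates, and we do not claim to cover the Kipnis–Varadhan class of [DOP].

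## 2. A rough BDG inequality beyond martingales

This section assumes no stationarity. Fix $p>2$ and a filtration $(\mathcal F_k)_{0\le k\le n}$. Constants depend only on $p$.

For sequences in $H$, put $\Delta a_k=a_k-a_{k-1}$ and
$$\Pi(a,b)_{s,t}=\sum_{s<k\le t}a_{s,k-1}\otimes\Delta b_k .$$
Write $\mathbf S=(S,\Pi(S,S))$. This pair satisfies Chen's relation, and we define $\|\mathbf S\|_{p,I}$ using integer partitions. Summation by parts gives
$$\Pi(a,b)_{s,t}+\Pi(b,a)_{s,t}^\top=a_{s,t}\otimes b_{s,t}-\sum_{s<k\le t}\Delta a_k\otimes\Delta b_k.\tag{1}$$

We use two known inequalities. If $M$ is an $H$-valued $L^2$ martingale with $M_0=0$, and $a$ is adapted, then
$$\|V^pM\|_2\le C\|M_n\|_2,\qquad \mathbb E\,V^{p/2}\Pi(a,M)\le C\|V^pa\|_2\|M_n\|_2.\tag{2}$$
The first is Lépingle's inequality, and the second is due to Friz and Zorin-Kranich. For both, including the Hilbert case, see [FZ, Theorem 1.1 and §1.2.2].

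A *gauge* is a convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. Its conjugate is $\Phi^*(v)=\sup_{r\ge0}(rv-\Phi(r))$, so that Young's inequality $rv\le\Phi(r)+\Phi^*(v)$ holds.

A *system* consists of $L^2$ martingale differences $D_k$, random gauges $\Phi_k$ that are $\mathcal F_k$-measurable, and random vectors $X_k,g_k$ with
$$X_k=D_k+g_{k-1}-g_k.$$
We do **not** assume that $X$ or $g$ is adapted, or that $g$ is integrable. We write $S$ and $M$ for the partial sums of $X$ and $D$, and set
$$e_k=|X_k|^2+|D_k|^2+\Phi_k(|g_k|)+\Phi_k^*(|X_k|).$$
If $X$ is adapted, we may take $\Phi_k(r)=|X_k|r$. The last two terms then add up to $|X_k||g_k|$.

**Theorem 2.** Consider two systems on the same filtration, the second marked with primes. There is a nondecreasing process $\Theta$ with $\Theta_0=0$ such that
$$\mathbb E\Theta_n\le C\sum_{k\le n}\mathbb E\big(|D_k|^2+|D_k'|^2\big)$$
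and, pathwise on each interval $[0,m]$ with $m\le n$,
$$(V^pS)^2+(V^pS')^2+V^{p/2}\Pi(S,S')\le C\Big(\Theta_m+\sum_{k\le m}(e_k+e_k')\Big).$$
Moreover, $\Theta_m$ is a fixed measurable function of $(D_k,\Phi_k,D_k',\Phi_k')_{k\le m}$.

In particular, **every** adapted square-integrable sequence satisfies
$$\mathbb E\|\mathbf S\|_{p,[0,n]}^2\le C\sum_{k=1}^n\mathbb E\Big[|X_k|^2+|X_k|\,\big|\mathbb E_k(S_n-S_k)\big|\Big].$$
To see this, take $g_k=\mathbb E_k(S_n-S_k)$ and $D_k=\mathbb E_kS_n-\mathbb E_{k-1}S_n$, and use
$$\sum_k\mathbb E|D_k|^2\le\mathbb E|S_n|^2=\sum_k\mathbb E\big(|X_k|^2+2\langle X_k,g_k\rangle\big).$$
This is a rough path version of the maximal inequality of [DR].

### Two deterministic estimates

**Lemma 3.** Let $a,b,y$ be finite sequences in $H$.

(i) If $\Delta a=\Delta b+\Delta y$, then
$$V^pb\le2V^pa+2\Big(\sum_k|\Delta b_k|\big(|y_k|+|\Delta b_k|\big)\Big)^{1/2}.$$

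(ii) For all $a,b$,
$$V^{p/2}\Pi(a,b)+V^{p/2}\Pi(b,a)\le C\Big(V^pa\,V^pb+\sum_k\big(|a_k|+|\Delta a_k|\big)|\Delta b_k|\Big).$$

*Proof.* (i) Fix $s<t$ and let $\mu=\max_{s\le k\le t}|a_{s,k}|$. Choose a unit vector $v$ with $\langle b_{s,t},v\rangle=|b_{s,t}|$, and put
$$x_k=\langle b_{s,k}-y_s,v\rangle=\langle a_{s,k}-y_k,v\rangle.$$
Then $x_t-x_s=|b_{s,t}|$, $|x_k|\le\mu+|y_k|$ and $|\Delta x_k|\le|\Delta b_k|$. Hence
$$\big(\tfrac12|b_{s,t}|-\mu\big)_+^2\le\int_{x_s}^{x_t}(|x|-\mu)_+\,dx\le\sum_{s<k\le t}|\Delta b_k|\big(|y_k|+|\Delta b_k|\big).$$
The first inequality holds because, among intervals of a given length, the centred one minimizes the integral. Now take $\ell^p$ norms over a partition.

(ii) Choose $r\in[s,t)$ minimizing $|a_r|$. Then
$$\Pi(a,b)_{s,t}=\sum_{s<k\le t}(a_{k-1}-a_r)\otimes\Delta b_k+a_{s,r}\otimes b_{s,t},$$
and $|a_{k-1}-a_r|\le2|a_{k-1}|$. Take $\ell^{p/2}$ norms over a partition and apply Cauchy–Schwarz to the last term. The bound for $\Pi(b,a)$ follows from (1). ∎

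### Pursuit

Given gauges $\Phi=(\Phi_k)$ and a sequence $a$, set $Y_0=y_0=0$ and
$$z_k=y_{k-1}+\Delta a_k,\qquad y_k=\operatorname*{argmin}_{y\in H}\big\{\Phi_k(|y|)+\tfrac12|z_k-y|^2\big\},\qquad\Delta Y_k=z_k-y_k.$$
This is Moreau's proximal step. Informally, $Y$ chases $a$ at a speed determined by the current distance $|y|$. We call the decomposition $a-a_0=Y+y$ the *$\Phi$-pursuit* of $a$. Its *cost* is
$$\sum_k\big(\Phi_k(|y_k|)+\Phi_k^*(|\Delta Y_k|)+|\Delta Y_k|^2\big).$$

The minimizer has the form $y_k=\lambda z_k$ with $0\le\lambda\le1$, and $|\Delta Y_k|$ is a subgradient of $\Phi_k$ at $|y_k|$. So Young's inequality is an equality here, and the $k$-th term of the cost equals
$$|y_k||\Delta Y_k|+|\Delta Y_k|^2\le|z_k|^2-|y_k|^2.\tag{3}$$

The key point is that the cost can be bounded independently of the gauges.

**Lemma 4.** Suppose $\Delta a_k=D_k+g_{k-1}-g_k$, where $a$ and $g$ are adapted and the $D_k$ are $L^2$ martingale differences. For any adapted gauges, the pursuit of $a$ has expected cost at most
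$$C\sum_k\mathbb E\big(|\Delta a_k|^2+|D_k|^2+|\Delta a_k||g_k|\big).$$

*Proof.* Assume that this sum is finite. On $H\oplus H$ define
$$L(x,g)=|x|^2+2\chi\langle x,g\rangle,\qquad\chi=\frac{|x|^2}{|x|^2+9|g|^2},\qquad L(0,0)=0.$$
This is a homogeneous quartic divided by a coercive quadratic form. Its second derivative is therefore bounded on the complement of the origin, and $\nabla L$ is globally Lipschitz.

The gradient $\nabla_gL$ vanishes when $x=0$. The gradient of $L-|x+g|^2$ vanishes when $g=0$. The Lipschitz property then gives
$$|\nabla_gL|\le C|x|,\qquad|\nabla_xL-\nabla_gL|\le C|g|.\tag{4}$$
Since $\chi|\langle x,g\rangle|\le|x|^2/6$, we also have
$$\langle x,\nabla_xL\rangle=2|x|^2+2\chi(3-2\chi)\langle x,g\rangle\ge|x|^2.$$
Integrating along rays gives $L\ge0$ and
$$L(z_k,g_k)-L(y_k,g_k)\ge\tfrac12\big(|z_k|^2-|y_k|^2\big).\tag{5}$$

The increment from $(y_{k-1},g_{k-1})$ to $(z_k,g_k)$ is $(\Delta a_k,\,D_k-\Delta a_k)$. By Taylor's formula, (4), and $|g_{k-1}|\le|g_k|+|\Delta a_k|+|D_k|$,
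$$L(z_k,g_k)-L(y_{k-1},g_{k-1})\le\langle\nabla_gL(y_{k-1},g_{k-1}),D_k\rangle+C\big(|\Delta a_k|^2+|D_k|^2+|\Delta a_k||g_k|\big).$$
The inner product is integrable, by (4) and $|y_{k-1}|\le\sum_{j<k}|\Delta a_j|$, and it has mean zero. Sum over $k$ and use $L(0,g_0)=0$, $L\ge0$, (5) and (3). ∎

When $D=0$, the lemma is a deterministic inequality and needs no adaptedness.

### Proof of Theorem 2

Form four pursuits:

- the $\Phi$-pursuit $M=T+\eta$ and the $\Phi'$-pursuit $M'=T'+\eta'$;
- the $\Phi$-pursuit $T'=Y+y$ and the $\Phi'$-pursuit $T=Y'+y'$.

All four are adapted and depend only on $D,\Phi,D',\Phi'$. Let $\Theta_m$ be the sum of their four costs and of
$$\sum_k\big(|D_k|^2+|D_k'|^2\big)+(V^pM)^2+(V^pM')^2+V^{p/2}\Pi(Y,M),$$
with everything computed on $[0,m]$.

*The expectation of $\Theta$.* Lemma 4 with $g=0$ bounds the first two costs. Next, $\Delta T_k=D_k+\eta_{k-1}-\eta_k$, and $\sum_k|\Delta T_k|(|\eta_k|+|\Delta T_k|)$ is exactly the first cost. The same holds for $T'$. So Lemma 4 also bounds the other two costs. Lemma 3(i), applied twice, bounds $V^pY$ in terms of $V^pM'$ and the costs. Now (2) gives the stated bound on $\mathbb E\Theta_n$.

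*The pathwise bound.* Fix $\omega$ and $m$, and put $R=\Theta_m+\sum_{k\le m}(e_k+e_k')$. Call a sequence $a$:

- *tame* if $(V^pa)^2+\sum|\Delta a_k|^2\le CR$;
- *$\Phi$-small* if it is tame and $\sum\Phi_k(|a_k|/2)\le CR$;
- *$\Phi$-slow* if it is tame and $\sum\Phi_k^*(|\Delta a_k|/2)\le CR$.

If $a$ is small and $b$ is slow for the same gauges, Young's inequality and Lemma 3(ii) give
$$\sum|a_k||\Delta b_k|+V^{p/2}\Pi(a,b)+V^{p/2}\Pi(b,a)\le CR.\tag{6}$$

By Lemma 3(i) and Young's inequality, $S,S',g,g'$ and all the sequences in the four pursuits are tame. Put $u=\eta-g$ and $u'=\eta'-g'$, so that $\Delta u=\Delta S-\Delta T$ and $\Delta u'=\Delta S'-\Delta T'$. The definitions, together with convexity for $u$ and $u'$, give the following table.

| gauges | small | slow |
|---|---|---|
| $\Phi$ | $g,\ \eta,\ y,\ u$ | $S,\ T,\ Y,\ u$ |
| $\Phi'$ | $g',\ \eta',\ y',\ u'$ | $S',\ T',\ Y',\ u'$ |

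Finally, let $u-u_0=W+w$ be the $\Phi'$-pursuit of $u$. By the deterministic case of Lemma 4, its cost is at most $C\sum|\Delta u_k|(|u_k|+|\Delta u_k|)$. This is at most $CR$ by (6). Hence $w$ is $\Phi'$-small and $W$ is $\Phi'$-slow, with tameness again coming from Lemma 3(i).

Up to additive constants, $S'=Y+y+u'$ and $S=M-g=Y'+y'+W+w$. Therefore
$$\Pi(S,S')=\Pi(M,Y)-\Pi(g,Y)+\Pi(S,y)+\Pi(Y'+y'+W+w,\,u').$$
The first term has $p/2$-variation at most $CR$, by (1) and the definition of $\Theta$. After expanding, each remaining term pairs a small sequence with a slow one for the same gauges. So (6) applies. ∎

## 3. One space for three criteria

We return to the stationary setting. Call $X$ an *atom* if it is part of a stationary system $(X_k,D_k,g_k,\Phi_k)$ with finite *energy* $\mathbb Ee_0$. The atom is *adapted* if $X$ and $g$ are $\mathcal F_0$-measurable.

Let $\mathcal D$ consist of all sums $X=\sum_jc_jX^j$, where $c_j\ge0$, $\sum c_j<\infty$, and each $X^j$ is an atom of energy at most $1$. Let $\|X\|_\star$ be the infimum of $\sum c_j$ over such representations. Then $\mathcal D$ is a normed linear space and $\|X\|_2\le\|X\|_\star$.

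Multiplying $X,D,g$ by $\lambda\neq0$ and replacing $\Phi$ by $\lambda^2\Phi(\cdot/|\lambda|)$ multiplies the energy by $\lambda^2$. So an atom satisfies $\|X\|_\star^2\le\mathbb Ee_0$. In particular, $\|D\|_\star\le\sqrt2\|D\|_2$ for a martingale difference $D\in L^2$.

**Lemma 5.** Let $\Phi$ be an $\mathcal F_0$-measurable gauge that is not almost surely the zero function. Let $X^m,g^m$ be $\mathcal F_0$-measurable and let $D^m$ be martingale differences. Suppose that
$$\sup_m\mathbb E\big[|X^m|^2+|D^m|^2+\Phi(|g^m|)+\Phi^*(|X^m|)\big]<\infty$$
and that $X^m-D^m-g^m_{-1}+g_0^m\to0$ in $L^2$. Then some convex combinations of the triples $(X^m,D^m,g^m)$ converge almost surely to an adapted atom with gauge $\Phi$.

*Proof.* There are an event $A$ of positive probability and constants $c,c'>0$ such that $\Phi(r)\ge cr-c'$ on $A$. Thus $(X^m,D^m,1_Ag^m)$ is bounded in $L^1$.

Komlós's theorem holds in Hilbert spaces [Ga]. So the Cesàro means along some subsequence converge almost surely. Passing to a subsequence of these means, we may assume that the averaged errors also tend to zero almost surely.

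For these means $\bar g$, the differences $\bar g_{-1}-\bar g_0$ converge almost surely. Hence the event on which $\bar g$ converges is invariant. It contains $A$ up to a null set, so by ergodicity it has probability one.

The averaged martingale differences are bounded in $L^2$. They therefore converge in $L^1$, and their limit is a martingale difference. Convexity, lower semicontinuity and Fatou's lemma show that the limit has finite energy. ∎

**Proposition 6.** Each of (DR), (G), (MW) implies $X\in\mathcal D$.

*Proof.* **(DR).** We may assume that $X$ is not almost surely zero. Put $h^k=\mathbb E_0S_k$ and
$$d^k=\mathbb E_1S_k-\mathbb E_0S_k=X_1+h^{k-1}\circ\theta-h^k.$$
Expanding the square and using (DR) gives $\|S_m\|_2^2=O(m)$. By stationarity and orthogonality,
$$\sum_{k=1}^m\|d^k\|_2^2=\|S_m-\mathbb E_0S_m\|_2^2=O(m).$$
Apply Lemma 5 with
$$\Phi(r)=|X|r,\qquad X^m=X,\qquad D^m=\frac1m\sum_{k=1}^md^k\circ\theta^{-1},\qquad g^m=\frac1m\sum_{k=0}^{m-1}h^k.$$
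The error term is $m^{-1}h^m\circ\theta^{-1}$, whose $L^2$ norm is $O(m^{-1/2})$. So $X$ is an adapted atom.

**(G).** Put $X^-=\mathbb E_0X$ and $X^+=X-X^-$. Then
$$\mathbb E\Big\langle X_0^-,\sum_{k=1}^mX_k^-\Big\rangle=\mathbb E\langle X_0^-,g_0-g_m\rangle,\qquad \mathbb E\Big\langle X_0^+,\sum_{k=-m}^{-1}X_k^+\Big\rangle=\mathbb E\langle X_0^+,g_{-m-1}-g_{-1}\rangle.$$
Both are bounded in $m$, by Hölder's inequality. Hence $\|S_n\|_2=O(\sqrt n)$, and so $\|M_n\|_1=O(\sqrt n)$.

Following a classical argument of Gordin, we use Burkholder's weak-type inequality [Bu],
$$\lambda\,\mathbb P\Big(\sum_{k\le n}|D_k|^2>\lambda^2\Big)\le C\|M_n\|_1.$$
It shows that $n^{-1}\sum_{k\le n}|D_k|^2$ is tight. The ergodic theorem then forces $D\in L^2$. So $X$ is an atom, with $\Phi(r)=r^b/b$ if $b>1$ and $\Phi(r)=\|X\|_\infty r$ if $b=1$.

**(MW).** We treat the two parts of $X$ separately:

- for $f=X^-$, use the contraction $Au=\mathbb E_0u_1$ of $L^2(\mathcal F_0)$;
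- for $f=X^+$, use the contraction $Au=u_{-1}-\mathbb E_0u_{-1}$ of its orthogonal complement.

Put $U_m=I+A+\dots+A^{m-1}$. In the first case $\|U_mf\|_2\le\|\mathbb E_0S_m\|_2+2\|X\|_2$. In the second, $\|U_mf\|_2=\|S_m-\mathbb E_mS_m\|_2$. So $\sum m^{-1/2}\|U_mf\|_2<\infty$, where $m$ runs over the powers of two.

Telescoping over these $m$ gives $f=\sum f^m$, where
$$f^m=\frac{U_mf}m-\frac{U_{2m}f}{2m}=\frac{(I-A^m)U_mf}{2m}=(I-A)u,\qquad u=\frac{U_m^2f}{2m}.$$
Here $\|f^m\|_2\le\|U_mf\|_2/m$ and $\|u\|_2\le\|U_mf\|_2/2$.

We have $f^m=D+g_{-1}-g_0$, with $(D,g)=(u-\mathbb E_{-1}u,\ Au)$ in the first case and $(D,g)=(\mathbb E_0u_{-1},\ -u)$ in the second. In both cases
$$\|D\|_2^2=\|u\|_2^2-\|Au\|_2^2\le2\|u\|_2\|f^m\|_2.$$
With the gauge $r^2/(2m)$, the energy is at most $C\|U_mf\|_2^2/m$. The square roots of these energies are summable, so $f\in\mathcal D$. ∎

Call $X$ *elementary* if $X=D+g_{-1}-g_0$, where $g$ is bounded and $D$ is a bounded martingale difference with values in a finite-dimensional subspace. The elementary observables form a linear subspace of $\mathcal D$.

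**Proposition 7.** The elementary observables are dense in $(\mathcal D,\|\cdot\|_\star)$.

*Proof.* It suffices to approximate atoms. Every $L^2$ martingale difference is an $L^2$ limit of differences $f-\mathbb E_{-1}f$ with $f$ simple and $\mathcal F_0$-measurable. So it suffices to make $g$ bounded.

*Step 1: adapted atoms.* By Young's inequality, $\mathbb E|X||g|<\infty$. Let
$$\psi(x)=\frac{|x|^2}{K^2+|x|^2}\,x.$$
Then $x-\psi(x)$ is bounded. Uniformly in $K$, we have $|\psi'|\le C$ and $|\psi''(x)|\le C/|x|$. Define
$$\tilde g=\psi(g),\qquad\tilde D=\psi'(g_{-1})D,\qquad\tilde X=\tilde D+\tilde g_{-1}-\tilde g_0.$$
Then $\tilde D$ is a martingale difference.

Put $h=g_0-g_{-1}=D-X$ and $r=\psi(g_0)-\psi(g_{-1})-\psi'(g_{-1})h$. Then $\tilde X=\psi'(g_{-1})X-r$ and $|r|\le C|h|$. We also have $|g_{-1}||r|\le C|h|^2$. This follows from the previous bound if $|h|\ge|g_{-1}|/2$, and from Taylor's formula otherwise. Consequently
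$$|\tilde X|^2+|\tilde D|^2+|\tilde X||g|\le C\big(|X|^2+|D|^2+|X||g|\big).\tag{7}$$

The left side tends to zero pointwise as $K\to\infty$, and $|\tilde g|\le|g|$. By dominated convergence, $\|\tilde X\|_\star\to0$. The observable $X-\tilde X$ has the bounded transfer function $g-\tilde g$.

*Step 2: atoms with $D=0$.* Put $\tilde g=(1-K/|g|)_+\,g$ and $\tilde X=\tilde g_{-1}-\tilde g_0$. This truncation is $1$-Lipschitz, so $|\tilde g|\le|g|$ and $|\tilde X|\le|X|$. At each $\omega$, both vanish for large $K$. Dominated convergence, with the original gauge, gives $\|\tilde X\|_\star\to0$. Again $g-\tilde g$ is bounded.

*Step 3: general atoms.* If $\Phi$ is almost surely zero, finite energy forces $X=0$. Otherwise let $M=T+\eta$ be the $\Phi$-pursuit of $M$. By Lemma 4, its expected cost up to time $m$ is $O(m)$. Also $\|\eta_m\|_2^2\le m\|D\|_2^2$, because $|\eta_k|\le|\eta_{k-1}+D_k|$.

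By convexity, Lemma 5 applies to
$$X^m=\frac1m\sum_{k=1}^m\Delta T_k\circ\theta^{-k},\qquad D^m=D,\qquad g^m=\frac1m\sum_{k=1}^m\eta_k\circ\theta^{-k}.$$
The error term is $-m^{-1}\eta_m\circ\theta^{-m-1}$. We obtain an adapted atom $(\hat X,D,\hat g,\Phi)$ with the same $D$ and $\Phi$ as $X$.

By convexity again, $\big(\frac12(X-\hat X),\,0,\,\frac12(g-\hat g),\,\Phi\big)$ has finite energy. Apply Step 1 to $\hat X$ and Step 2 to $\frac12(X-\hat X)$. ∎

## 4. Annealed, quenched and almost sure bounds

**Proposition 8.** Let $X\in\mathcal D$, $p>2$ and $\lambda>0$. Put $N_n=\|\mathbf S\|_{p,[0,n]}^2$ and $\nu=\|X\|_\star^2$. Then
$$\mathbb EN_n\le Cn\nu,\tag{8}$$
$$\limsup_n\mathbb P(N_n>\lambda n\mid\mathcal F_0)\le C\nu/\lambda\quad\text{a.s.},\tag{9}$$
$$\limsup_nN_n/a_n^2\le C\nu\quad\text{a.s.}\tag{10}$$
For $X,X'\in\mathcal D$, the same bounds hold with $N_n=V^{p/2}\Pi(S,S')$ on $[0,n]$ and $\nu=\|X\|_\star\|X'\|_\star$.

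*Proof.* The bilinear statement follows by applying the first one to $(tX,X'/t)$ in $H\oplus H$ and optimizing over $t>0$.

Write $X=\sum c_jX^j$ with atoms of energy at most $1$, and let $c=\sum c_j>0$. For integers $s\le t$, let $\Theta^{ij}(s,t)$ be the function of Theorem 2 for the atoms $X^i,X^j$, evaluated on the data in $(s,t]$. With suitable constants $C_1,C_2,C_3$, put
$$\Theta=C_1\sum_{i,j}c_ic_j\Theta^{ij},\qquad q_k=C_2\,c\sum_jc_je_k^j,\qquad d_k=C_3\,c\sum_jc_j\mathbb E_{k-1}|D_k^j|^2.$$
Summing the pathwise bound of Theorem 2 with weights $c_ic_j$ gives
$$\|\mathbf S\|_{p,[s,t]}^2\le\Theta(s,t)+\sum_{s<k\le t}q_k.\tag{11}$$

The variable $\Theta(s,t)$ is $\mathcal F_t$-measurable and nondecreasing in $t$. For bounded stopping times $0\le\sigma\le\tau$,
$$\mathbb E[\Theta(\sigma,\tau)\mid\mathcal F_\sigma]\le\mathbb E\Big[\sum_{\sigma<k\le\tau}d_k\Bigm|\mathcal F_\sigma\Big].\tag{12}$$
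Indeed, for $A\in\mathcal F_\sigma$, apply Theorem 2 to the filtration $(\mathcal F_{\sigma+k})$, the shifted gauges, and the differences $1_A1_{\{\sigma+k\le\tau\}}D^j_{\sigma+k}$.

Choose $\beta=Cc^2$ strictly larger than $\mathbb Eq_0$, $\mathbb Ed_0$ and $\mathbb E|X|^2$. It suffices to prove the three bounds with $\beta$ in place of $\nu$.

Bound (8) follows at once from (11) and (12).

For (9) we may assume $\lambda\ge2\beta$. Birkhoff's theorem and conditional dominated convergence give
$$\mathbb P\Big(\sum_{k\le n}q_k>\lambda n/2\Bigm|\mathcal F_0\Big)\to0\quad\text{a.s.}$$
Hopf's ergodic theorem for the Markov operator $f\mapsto\mathbb E_0f_1$ on $L^1(\mathcal F_0)$ gives $n^{-1}\mathbb E_0\sum_{k\le n}d_k\to\mathbb Ed_0$ almost surely. Now apply Markov's inequality to $\Theta(0,n)$, using (12).

For (10), let $n=2^m$ be large. Put $J=\lceil\log\log n\rceil$, $\ell=\beta n/J$ and $\kappa=4e^2$. Set $\tau_0=0$. Let $\tau_{i+1}$ be the first $t>\tau_i$ such that
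$$\sum_{\tau_i<k\le t}d_k>\ell\qquad\text{or}\qquad\Theta(\tau_i,t)>\kappa\ell,$$
capped at $n$. Call step $i$ *bad* if at time $\tau_{i+1}$ the second inequality holds and the first does not.

Since $d$ is predictable, the last $t\le n$ with $\sum_{\tau_i<k\le t}d_k\le\ell$ is a stopping time. By (12), step $i$ is therefore bad with probability at most $1/\kappa$, conditionally on $\mathcal F_{\tau_i}$. So the probability that at least $J$ of the first $2J$ steps are bad is at most
$$4^J\kappa^{-J}=e^{-2J}\le(m\log2)^{-2}.$$

By Borel–Cantelli and Birkhoff's theorem, almost surely the following hold for all large $m$:

- fewer than $J$ of the first $2J$ steps are bad;
- the sums of $d_k$, of $q_k$ and of $|X_k|^2$ over $k\le n$ are each at most $\beta n=J\ell$.

In particular, fewer than $J$ steps end with the first inequality. Hence $\tau_{2J}=n$.

On each nontrivial step, apply (11) to $[\tau_i,\tau_{i+1}-1]$. The remaining unit interval has norm $|X_{\tau_{i+1}}|$. Subadditivity and Cauchy–Schwarz give
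$$N_n\le4J\Big(2J\kappa\ell+\sum_{k\le n}(q_k+|X_k|^2)\Big)\le CJ\beta n.$$
Since $N_n$ is nondecreasing in $n$, this proves (10). ∎

## 5. Proof of Theorem 1

By Proposition 6 we may assume $X\in\mathcal D$, until Step 5.

**Step 1: reduction to uniform convergence of sums.** Let $\rho_k=\|\mathbf Z\|_{p,[k-1,k]}$. For integers $i<j$, Chen's relation gives
$$\mathbb Z_{i,j}=\Pi(S,S)_{i,j}+\sum_{i<k\le j}\mathbb Z_{k-1,k}.$$
Cutting each interval of a partition at its first and last integer points yields
$$\|\mathbf Z\|_{p,[0,n]}^2\le C\Big(\|\mathbf S\|_{p,[0,n]}^2+\sum_{k\le n}\rho_k^2\Big).\tag{13}$$
By Birkhoff's theorem, $\sum_{k\le n}\rho_k^2=O(n)$ and $\max_{k\le n}\rho_k=o(\sqrt n)$. So almost surely, uniformly in $u\le n$,
$$Z_u=S_{\lfloor u\rfloor}+o(\sqrt n),\qquad\mathbb Z_{0,u}=\Pi(S,S)_{0,\lfloor u\rfloor}+u\,\mathbb E\mathbb Z_{0,1}+o(n)+o(\sqrt n)\,|S_{\lfloor u\rfloor}|.\tag{14}$$

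Fix $2<p'<p$ and let $K_R=\{\|\mathbf Z\|_{p',[0,1]}\le R\}$. This set is closed under uniform convergence of $t\mapsto\mathbf Z_{0,t}$. On $K_R$, uniform convergence implies $d_p$-convergence. This follows from Chen's relation and the interpolation inequality
$$V^r\Xi\le(V^{r'}\Xi)^{r'/r}\,\|\Xi\|_\infty^{1-r'/r}\qquad(r'<r).$$

By (13) and Proposition 8, the $p'$-variation norms are tight in (b) and almost surely bounded in (c), for every $p'>2$. In particular, all uniform limits lie in $\mathscr C$.

It is therefore enough to prove (b) and (c) in the uniform topology. For (b), one then applies the portmanteau theorem to $F\cap K_R$, where $F$ is $d_p$-closed, and lets $R\to\infty$.

**Step 2: the constants.** Suppose $X=D+g_{-1}-g_0$ with $g$ bounded. As in [KM], summation by parts gives
$$\Pi(S,S)_{0,m}=\Pi(M,M)_{0,m}+\sum_{k\le m}\big(X_k\otimes g_k-g_{k-1}\otimes D_k\big)+g_0\otimes M_m-S_m\otimes g_m.\tag{15}$$
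Hence $n^{-1}\mathbb E\,\Pi(S,S)_{0,n}$ converges to $\Lambda=\mathbb E[X_1\otimes g_1-g_0\otimes D_1]$.

For general $X\in\mathcal D$, Proposition 7 gives elementary $X^l\to X$. Denote the associated objects by $S^l,D^l,M^l,\Lambda^l$. By (8),
$$\|D^l-D^{l'}\|_2=\lim_nn^{-1/2}\|S_n^l-S_n^{l'}\|_2\le C\|X^l-X^{l'}\|_\star.$$
So $D^l$ converges in $L^2$ to a martingale difference $D$, with partial sums $M$.

Now $X-D$ is the sum of $X-X^l$, of $D^l-D$, and of a coboundary with bounded transfer function. By (8) and (10),
$$\|S_n-M_n\|_2=o(\sqrt n),\qquad\max_{k\le n}|S_k-M_k|=o(a_n)\quad\text{a.s.}\tag{16}$$
Put $\Sigma=\mathbb E[D\otimes D]$. We also have
$$\Pi(S,S)-\Pi(S^l,S^l)=\Pi(S-S^l,S)+\Pi(S^l,S-S^l).\tag{17}$$
The bilinear form of (8) then shows that $\Lambda^l$ converges to some $\Lambda$, and that $n^{-1}\mathbb E\,\Pi(S,S)_{0,n}\to\Lambda$.

Thus $n^{-1}\mathbb E\mathbb Z_{0,n}\to\Lambda+\mathbb E\mathbb Z_{0,1}$. By (16), the symmetric part of this limit is $\lim(2n)^{-1}\mathbb ES_n^{\otimes2}=\Sigma/2$. This proves (a).

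**Step 3: proof of (b).** Work under $\mathbb P(\,\cdot\mid\mathcal F_0)(\omega)$. For almost every $\omega$ and every $l$, the process $M^l$ is a finite-dimensional martingale with bounded increments. Moreover,
$$n^{-1}\sum_{k\le nt}(D_k^l)^{\otimes2}\to t\,\mathbb E(D^l)^{\otimes2}\quad\text{a.s.}$$
The martingale invariance principle gives $n^{-1/2}M^l_{\lfloor n\cdot\rfloor}\Rightarrow B^l$, a Brownian motion. The expected quadratic variations are bounded, so the iterated Itô integrals converge jointly [KP, Theorem 2.2]. By (15) and Birkhoff's theorem, we get the functional convergence
$$\Big(n^{-1/2}S^l_{\lfloor nt\rfloor},\ n^{-1}\Pi(S^l,S^l)_{0,\lfloor nt\rfloor}\Big)\Rightarrow\Big(B_t^l,\ \int_0^tB^l\otimes dB^l+t\Lambda^l\Big).\tag{18}$$

Let $(\varphi_i)$ be an orthonormal basis of $L^2(\mathbb P)$, and let $W^i$ be independent real Brownian motions. Realize $B^l=\sum_i\mathbb E[D^l\varphi_i]W^i$, and define $B$ in the same way from $D$. Then $\mathbb E|B_1^l-B_1|^2=\|D^l-D\|_2^2$. By Itô's isometry and Doob's inequality, the right side of (18) converges uniformly in probability to $(B_t,\int_0^tB\otimes dB+t\Lambda)$.

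By (9) and (17), the uniform distance between the left side of (18) and the same pair built from $X$ tends to zero in probability, as $n\to\infty$ and then $l\to\infty$. So (18) holds for $X$, with $B$ and $\Lambda$.

Together with Step 1, this proves the conditional statement in (b). Integrating over $\omega$ gives the statement under $\mathbb P$.

**Step 4: proof of (c).** Stationary ergodic $L^2$ martingale differences in $H$ satisfy the almost sure invariance principle [C1], and hence Strassen's functional law. By (16), the paths $S_{\lfloor n\cdot\rfloor}/a_n$ are almost surely relatively compact in the uniform norm, with limit set $\mathcal K$. The same holds for each $S^l$, with its own limit set.

By (14), it remains to prove that almost surely the following holds.

$(*)$ *If $S_{\lfloor n\cdot\rfloor}/a_n\to h$ uniformly along a subsequence, then $a_n^{-2}\Pi(S,S)_{0,\lfloor n\cdot\rfloor}\to\int_0^\cdot h\otimes dh$ uniformly along it.*

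First let $X$ be elementary. By (15) we may replace $S$ by $M$. Fix a power of two $K$. For $N=2^m\ge K$, let $[k]$ be the largest multiple of $N/K$ not exceeding $k$. Almost surely, for all large $m$,
$$\max_{k\le N}|M_{[k],k}|\le\frac{Ca_N}{\sqrt K},\qquad\max_{j\le N}\Big|\sum_{k\le j}M_{[k-1],k-1}\otimes D_k\Big|\le\frac{C'a_N^2}{\sqrt K}.$$
The constants here depend on $D$ but not on $K$. Both bounds follow from the maximal Azuma inequality, applied coordinatewise, and Borel–Cantelli. For the second, set the integrand to zero whenever it violates the first bound.

So for $N/2<n\le N$, the normalized iterated sum is within $O(K^{-1/2})$ of a left Riemann sum of the normalized path. The partition has at most $K$ intervals and mesh at most $2/K$.

Along the subsequence, these Riemann sums are within $o(1)$ of those of $h$. The latter are within $O(K^{-1/2})$ of $\int h\otimes dh$, because $h$ is $\frac12$-Hölder and has bounded variation. Letting $K\to\infty$ proves $(*)$ for elementary $X$.

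For general $X$, extract from any subsequence as in $(*)$ a further subsequence along which $S^l_{\lfloor n\cdot\rfloor}/a_n\to h^l$ for every $l$. By (10), $h^l\to h$ uniformly. The lengths of the $h^l$ are at most $\sup_l\|D^l\|_2$, so $\int h^l\otimes dh^l\to\int h\otimes dh$ uniformly. Now (17) and the bilinear form of (10) give $(*)$.

**Step 5: Hannan's condition.** Let $S^{(j)}$ be the partial sums of $\pi^j$. They form a martingale for the filtration $(\mathcal F_{k+j})_k$, and $S^{(i)}$ is adapted to this filtration when $i\le j$. Using (2), and also (1) when $i>j$, we obtain on $[0,n]$
$$\|V^pS^{(j)}\|_2\le C\sqrt n\,\|\pi^j\|_2,\qquad\mathbb EV^{p/2}\Pi(S^{(i)},S^{(j)})\le Cn\|\pi^i\|_2\|\pi^j\|_2.$$
Summing, (8) and its bilinear form hold with $\sum_j\|\pi^j\|_2$ in place of $\|X\|_\star$.

Each $X^l=\sum_{|j|\le l}\pi^j$ satisfies (G) with $a=b=2$. So the conclusions of Steps 2 and 3 are already known for $X^l$. The approximation argument of those steps now applies under $\mathbb P$, with (8) and Markov's inequality in place of (9). ∎

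## 6. Consequences

### Strongly mixing sequences

Let $\alpha_k$ be the strong mixing coefficient between $\sigma(X_j:j\le0)$ and $\sigma(X_k)$. Let $Q$ be the decreasing rearrangement of $|X_0|$.

**Corollary 9.** All conclusions of Theorem 1 hold for every centred stationary ergodic sequence with
$$\sum_{k\ge0}\int_0^{\alpha_k}Q(u)^2\,du<\infty.$$
In particular, they hold for bounded sequences with $\sum\alpha_k<\infty$.

*Proof.* Use the natural filtration. The Hilbert-space form [MPU] of Rio's covariance inequality, applied to $X_k$ and $|X_0|\,\mathbb E_0X_k/|\mathbb E_0X_k|$, gives
$$\mathbb E\big[|X_0||\mathbb E_0X_k|\big]\le C\int_0^{\alpha_k}Q(u)^2\,du.$$
So (DR) holds. ∎

This answers the question in [LS]. The hypothesis is that of Doukhan, Massart and Rio, and it is already sharp for the ordinary central limit theorem [DMR]. Condition (MW) is likewise sharp [PU].

### Dynamical systems

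**Corollary 10.** Let $F$ be an ergodic measure-preserving map and let $v\in L^2$ be centred. Let $a\in[2,\infty]$ have conjugate exponent $b$. Assume one of the following.

1. The transfer operator $\mathcal P$ satisfies $\sup_n\int|v|\,\big|\sum_{k=1}^n\mathcal P^kv\big|<\infty$.
2. The map $F$ is invertible, $F^{-1}\mathcal F_0\subset\mathcal F_0$, $v\in L^a$, and
$$\sum_{k\ge1}\|\mathbb E_0(v\circ F^{-k})\|_b+\sum_{k\ge0}\|v\circ F^k-\mathbb E_0(v\circ F^k)\|_b<\infty.$$

Then the diffusively rescaled polygonal path with steps $v\circ F^k$ converges in law in $(\mathscr C,d_p)$ to a Brownian rough path. Its anomaly is the Cesàro sum of $\sum_{k\ge1}\operatorname{Anti}\int v\otimes(v\circ F^k)$.

*Proof.* Take $\theta=F^{-1}$, passing to the natural extension in case 1. Case 1 is then (DR). Case 2 gives (G), with
$$g=\sum_{k\ge1}\mathbb E_0v_k-\sum_{k\le0}(v_k-\mathbb E_0v_k).$$
It remains to reverse the order of the steps. This is done by the $d_p$-isometry
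$$\mathbf Z_{s,t}\mapsto\big(Z_{1-t,1-s},\ \mathbb Z_{1-t,1-s}^\top\big).$$
It preserves the law of Stratonovich Brownian motion and changes $\Gamma$ to $-\Gamma$. ∎

Case 1, and case 2 with $(a,b)=(\infty,1)$, answer the two questions of [GM], in a stronger topology.

### Regenerative and hidden Markov walks

**Corollary 11.** Let a polygonal path be the concatenation of i.i.d. cycles with centred displacement and with duration $\tau\ge1$ of finite mean. Suppose a cycle satisfies
$$\mathbb E[\text{length}\times\text{diameter}]<\infty.$$
Then the convergence in law of Theorem 1(b) and the Strassen law (c) hold, with $\Gamma=\mathbb E[\text{Lévy area of a cycle}]/\mathbb E\tau$.

*Proof.* Take the stationary version of the process. Let $\mathcal F_k$ reveal completely all cycles that start strictly before time $k$. Let $g_k$ be the displacement from time $k$ to the first regeneration time $\ge k$. Let $D_k$ be the displacement of the cycle starting at $k-1$, or zero if no cycle starts then.

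This is an adapted atom of energy at most $3\,\mathbb E[\text{length}\times\text{diameter}]/\mathbb E\tau$. Apply Theorem 1 and condition on the $\mathcal F_0$-event that $0$ is a regeneration time.

For an adapted atom we have $\Lambda=\mathbb E[X\otimes g]$. For bounded $g$ this follows from (15), and the general case follows from (7) by dominated convergence. Here
$$\mathbb E[X\otimes g]=\frac1{\mathbb E\tau}\,\mathbb E\sum_{1\le k<l\le\tau}X_k\otimes X_l,$$
where the expectation on the right is over one cycle. Taking antisymmetric parts gives $\Gamma$. ∎

Since length is at most duration times diameter, this weakens the cycle condition of [O]. For the hidden Markov walks of [LS], it suffices that the return time has a second moment and that the steps have uniformly bounded conditional second moments.

The condition cannot be dropped. Let a cycle run $w$ times anticlockwise round a square of side $r$ in unit steps, and then take one independent simple random walk step. Here $r$ and $w$ are random positive integers with $\mathbb E[rw+r^2]<\infty$. Donsker's theorem then holds.

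Our condition reads $\mathbb E[r^2w]<\infty$, and $r^2w$ is the area of the loops. If this mean is infinite, the strong law of large numbers shows that the rescaled areas are not tight. So within this family the condition is necessary and sufficient.

### Homogenization

**Corollary 12.** Let $H$ be a Hilbert space of vector fields continuously embedded in $C_b^3(\mathbb R^m;\mathbb R^m)$. Let $(b_t)$ be a centred, stationary, measurable $L^2(H)$ process whose time-one shift is ergodic. Suppose $\int_{-1}^0b_t\,dt\in\mathcal D$. Then the solutions of
$$\dot x=\sqrt n\,b_{nt}(x),\qquad x(0)=x_0,$$
converge in law in $C([0,1];\mathbb R^m)$, both annealed and quenched, to the diffusion with generator
$$\mathcal Lf=\lim_n\int_0^n(1-t/n)\,\mathbb E\big[b_0\cdot\nabla(b_t\cdot\nabla f)\big]\,dt.$$

*Proof.* Apply Theorem 1 to $Z_t=\int_0^tb_s\,ds$ and its iterated integrals. The equation is driven by the rescaled $Z$ through the evaluation map $v\mapsto v(x)$.

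Its second-order coefficient is $\ell_x(u\otimes v)=(u\cdot\nabla v)(x)$. This is a finite sum of products of bounded linear functionals, so it is bounded for the Hilbert tensor norm. By Lyons's continuity theorem [LCL, Theorem 5.3], the solutions converge to the solution driven by $(B,\mathbb B)$.

That solution is adapted. In the compensated Riemann sums that define it, the terms containing Itô iterated integrals are orthogonal, and their sum tends to zero in $L^2$. It therefore solves the Itô equation
$$dx=dB_t(x)+\ell_x\big(\tfrac12\Sigma+\Gamma\big)\,dt.$$
By Theorem 1(a), $\frac12\Sigma+\Gamma=\lim_n\int_0^n(1-t/n)\,\mathbb E[b_0\otimes b_t]\,dt$. This gives the stated generator. ∎

The covariance inequality used for Corollary 9 shows that the hypothesis holds whenever $b$ is bounded in $H$ and has an integrable strong mixing coefficient. So for such fields Khasminskii's diffusion approximation [Kh] holds at the mixing threshold of the central limit theorem.
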